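\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{egs}[thm]{Examples}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sse}{\stackrel{\mathrm{s}}{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
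\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\map}{map}

\title[Derived classification of quivers and hereditary rings]{Reflections and the derived classification of quivers and hereditary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all quivers, with no restriction on their size or on oriented cycles, up to strong stable equivalence and up to derived equivalence over a field. The two relations agree, and both are described by height functions subject to an explicit finiteness condition. For finite quivers they are generated by reflections at sinks and sources. In general one needs infinite composites of reflections, which we construct in every stable derivator.

The same method applies to rings. Over a connected hereditary ring which is not semiprimary, every tilting complex with hereditary endomorphism ring arises from a shifted progenerator by finitely many reflections. An example built from skew fields shows that this fails for semiprimary rings.
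\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Happel \cite{Happel}, two finite quivers without oriented cycles have derived equivalent path algebras exactly when they are related by reflections at sinks and sources. One half of this theorem is a construction: the functors of Bern\v{s}te\u{\i}n, Gel$'$fand, and Ponomarev \cite{BGP} become equivalences when they are derived. The other half says that nothing else happens. Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS} extended the construction to quivers which may be infinite or have oriented cycles, and to representations in any stable homotopy theory. In their language, a reflection is a \emph{strong stable equivalence}. Beyond the finite acyclic case, they determined the resulting equivalence relation for the orientations of a cycle.

In this paper we determine it for all quivers. A \emph{height function} on a quiver $Q$ assigns an integer $h(v)$ to each vertex, so that $h(u)-h(v)\in\{0,1\}$ for each arrow $u\to v$. Let $Q^h$ be the result of reversing the arrows along which $h$ drops. We call $h$ \emph{admissible} if every vertex $v$ with $h(v)\neq0$ meets finitely many arrows, if for $h(v)>0$ finitely many paths end at $v$ in $Q$ and start at $v$ in $Q^h$, and if the same holds with $Q$ and $Q^h$ exchanged for $h(v)<0$. Our first main result, Theorem~\ref{thm:main}, says that the following are equivalent for arbitrary quivers $Q$ and $Q'$.
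\begin{enumerate}
\item The quivers $Q$ and $Q'$ are strongly stably equivalent.
\item They are derived equivalent over some field.
\item There is an admissible height function $h$ on $Q$ with $Q'\cong Q^h$.
\end{enumerate}
For finite quivers, with or without oriented cycles, this is the converse of the reflection theorem of \cite{GS}. In particular, a finite connected quiver with an oriented cycle is equivalent to exactly one quiver without sources, and its derived Picard group can be read off from that normal form. For infinite quivers the implication from (iii) to (i) goes beyond \cite{GS} as well, since $h$ may be unbounded and may reverse infinitely many arrows.

Most of the argument makes no use of the quiver or of the field. Here and below, hereditary means hereditary on both sides. A reflection of hereditary rings is, up to Morita equivalence, the passage between
\[
\begin{pmatrix}R_0&M\\0&\Delta\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\Delta&\Hom_{R_0}(M,R_0)\\0&R_0\end{pmatrix},
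\]
where $\Delta$ is a division ring and the bimodule $M$ is finitely generated projective over $R_0$; compare \cite{APR}. Our second main result, Theorem~\ref{thm:rings}, concerns a connected hereditary ring $R$ which is not semiprimary. It says that the hereditary rings derived equivalent to $R$, and the tilting complexes leading to them, are all obtained by finitely many reflections. No chain condition is imposed on $R$. Finite dimensional algebras are semiprimary, so in view of Happel's theorem one might expect the hypothesis to be superfluous. This is not the case: in Theorem~\ref{thm:exotic} we give a derived equivalence between semiprimary hereditary rings with two simple modules which is not composed of reflections.

Let us indicate the method. Happel recovers a quiver from the Auslander--Reiten quiver of its derived category. In our setting morphism spaces are infinite dimensional, indecomposable objects need not have local endomorphism rings, and there may be no almost split triangle near the projectives. We therefore compare the two classes of projective objects directly. Cohn's chain conditions for bound modules \cite[Ch.~5]{Cohn} show that an indecomposable projective which is moved by the equivalence has a division ring of endomorphisms. If it is adjacent to one which is not moved, then its Auslander--Reiten translate, formed in the unbounded derived category, turns out to be projective. This forces the existence of reflections which make the two classes agree on one more object.

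The closest earlier work on infinite quivers is the Auslander--Reiten theory of Reiten and Van den Bergh \cite{RVdB}, Berg and van Roosmalen \cite{BvR}, and Bautista, Liu, and Paquette \cite{BLP}. It concerns locally finite quivers with finitely many paths between any two vertices, and we use it for one case of the proof (Theorem~\ref{thm:AR}). Reflections with general coefficients were also studied by Ladkani \cite{Ladkani} and by Dyckerhoff, Jasso, and Walde \cite{DJW}. Coherent versions of the knitting procedure appear in \cite{GSA,Sanchez}. The combinatorics of reflections of finite acyclic graphs goes back to Pretzel \cite{Pretzel}.

The paper is organized as follows. In \S\S\ref{sec:sse}--\ref{sec:bound} we review strong stable equivalences and bound modules. In \S\ref{sec:guide} we discuss height functions and outline the proof. In \S\ref{sec:slices} we introduce slices. In \S\ref{sec:common} we compare slices with a common object and obtain the theorem on rings. In \S\ref{sec:quivers} we attach a height function to a derived equivalence of quivers, and in \S\ref{sec:infinite} we go the other way and conclude the classification. Some consequences are drawn in \S\ref{sec:applications}. Appendix~\ref{sec:exotic} contains the semiprimary example.

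\section{Review of strong stable equivalences}\label{sec:sse}

In this section we recall the relation that we want to determine, together with a way of establishing it by means of spectra. Our conventions on derivators are those of \cite[\S2]{GS}. A quiver is identified with the free category on it, and $\D^A$ is the derivator of diagrams of shape $A$ in $\D$.

\begin{defn}[{\cite[Def.~5.1]{GSbasic}}]
Small categories $A$ and $A'$ are \textbf{strongly stably equivalent}, written $A\sse A'$, if there are equivalences $\D^A\simeq\D^{A'}$ for all stable derivators $\D$, pseudo-natural with respect to exact morphisms.
\end{defn}

For a small $\infty$-category $K$, let $\Sp[K]$ be the $\infty$-category of functors from $K\op$ to spectra. It contains the representables $\Sigma^\infty_+K(-,x)$. We use two universal properties, in which $\infty$-categories stand for their homotopy derivators and $\D$ is stable.
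\begin{itemize}[leftmargin=3em]
\item[(U1)] For a small category $A$, evaluation at the diagram of representables is an equivalence from the category of cocontinuous morphisms $\Sp[A]\to\D$ to $\D(A)$; see \cite{Heller,Cisinski,Coley}.
\item[(U2)] Cocontinuous morphisms to $\D$ from the left Bousfield localization of $\Sp[A]$ at a set $S$ are the same as cocontinuous morphisms from $\Sp[A]$ which invert $S$. This is due to Cisinski; see \cite[Thm.~4.4]{Tabuada}.
\end{itemize}

The next result is in the spirit of the universal tilting modules of \cite{GSA}. Some care is needed because exact morphisms do not preserve infinite colimits.

\begin{prop}\label{prop:transfer}
Let $A,A'$ be small categories. Suppose that an equivalence $\Sp[A]\simeq\Sp[A']$ identifies the stable subcategories generated by the representables. Then $A\sse A'$.
\end{prop}

\begin{proof}
For a small quasi-category $K$, let $\Delta/K$ be its category of simplices. The last vertex map $\Delta/K\to K$ is natural in $K$, and it is a localization at the morphisms preserving last vertices \cite{Stevenson}. Let $\D^{[K]}\subseteq\D^{\Delta/K}$ consist of the diagrams which invert these morphisms. By (U1) and (U2), the underlying category of $\D^{[K]}$ is that of cocontinuous morphisms $\Sp[K]\to\D$, compatibly with restriction. This applies to all shifts $\D^B$ too. In particular, $\D^K\to\D^{[K]}$ is an equivalence if $K$ is an ordinary category.

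Let $\cK$ be a small model of the common stable subcategory in the statement. Call a diagram in $\D^{[\cK]}$ exact if it vanishes at zero objects and if its restriction along each pushout square $\square\to\cK$ comes from a cocartesian square in $\D^\square\simeq\D^{[\square]}$. By (U2), exact diagrams correspond to cocontinuous morphisms out of the localization of $\Sp[\cK]$ formed by the exact functors $\cK\op\to\Sp$. This localization is $\mathrm{Ind}(\cK)$, and the composite $\Sp[A]\to\Sp[\cK]\to\mathrm{Ind}(\cK)$ is an equivalence. The same holds for $A'$. Hence all morphisms in
\[
\D^A\to\D^{[A]}\leftarrow\D^{[\cK],\mathrm{ex}}\to\D^{[A']}\leftarrow\D^{A'}
\]
are equivalences. They are restriction morphisms, and the conditions defining the three middle terms are preserved by exact morphisms of derivators. So the zigzag is pseudo-natural.
\end{proof}

\section{Review of hereditary categories and bound modules}\label{sec:bound}

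In this section we collect the module theory that we need. For rings it is essentially due to Cohn \cite[Ch.~5]{Cohn} and Lewin \cite{Lewin}. We include proofs because we work with several objects and do not assume that rings are stably finite.

Let $\cP$ be an essentially small additive category with split idempotents. A \textbf{module} is an additive functor from $\cP\op$ to abelian groups, and a \textbf{left module} is a module over $\cP\op$. We identify $\cP$ with the category of finitely generated projective modules. We assume that $\cP$ is \textbf{hereditary}, meaning that submodules of projective modules and of projective left modules are projective. Then the finitely presented modules form an abelian category which is closed under finitely generated submodules. We often use the following facts.
\begin{itemize}[leftmargin=3em]
\item[(H1)] A finitely generated submodule of a projective module $F$ lies in a finitely generated summand of $F$ \cite{Albrecht}.
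\item[(H2)] If $N$ is indecomposable and $f$ is a nonzero morphism from $N$ to a projective module, then $f$ is injective and $N\in\cP$.
\end{itemize}
For (H1), write $F\oplus F'$ as a sum of objects of $\cP$ and choose a finite subsum $Y$ containing the submodule. The map $Y\to F'$ has projective image, so its kernel $Y\cap F$ is a summand of $Y$, and hence of $F$. For (H2), the image of $f$ is projective and splits off, and then (H1) applies.

\begin{defn}
A module $B$ is \textbf{bound} if it is finitely presented and $\Hom(B,\cP)=0$. We write $\cB$ for the category of bound modules.
\end{defn}

Bound modules are closed under extensions and finitely presented quotients. The duality between $K^b(\cP)$ and $K^b(\cP\op)$ takes a bound module $B$ to $B^t[-1]$, where $B^t=\Ext^1(B,-)|_\cP$ is the \textbf{transpose}. Transposition is an exact duality between bound modules and bound left modules.

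\begin{lem}\label{lem:chain}
\begin{enumerate}
\item Every finitely presented module is the direct sum of a bound module, its \textbf{bound part}, and an object of $\cP$.
\item Any sum of bound submodules of a finitely presented module is bound.
\item The bound submodules of a bound module satisfy both chain conditions. In particular, a bound module is a finite sum of indecomposables.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), let $d\colon P_1\to P_0$ be a presentation. The kernel of the dual of $d$ is a summand. Dualizing back gives $P_0=P_0'\oplus P_0''$ such that $d$ lands in $P_0'$ and $P_0'/dP_1$ is bound.

For (ii), write the module as $F/K$ with $F,K\in\cP$ and the sum as $F_1/K$. By (H1) we have $F_1=F_2\oplus F_3$ with $K\subseteq F_2\in\cP$. The sum has no nonzero map to a projective, so $F_3=0$.

The ascending chain condition follows from (ii). The map $B_1\mapsto(B/B_1)^t$ strictly reverses inclusions between the bound submodules of $B$ and those of $B^t$, which gives the descending chain condition.
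\end{proof}

Fitting's lemma holds up to one obstruction. Call $K\in\cP$ \textbf{absorbed} if $Y\oplus K\cong Y$ for some $Y\in\cP$.

\begin{lem}\label{lem:fitting}
Let $f$ be an endomorphism of an indecomposable bound module $B$ which is neither nilpotent nor invertible. Then the kernel of some power of $f$ contains a nonzero absorbed object of $\cP$.
\end{lem}

\begin{proof}
After replacing $f$ by a power we may assume that $f(B)=f^2(B)$ and that $\ker f$ and $\ker f^2$ have the same bound part $N$. Then $f$ induces a surjective endomorphism $\bar f$ of $J=(f(B)+N)/N$. Its kernel $K$ lies in the projective module $(\ker f^2)/N$. Hence $K\in\cP$, and $K$ embeds into $\ker f^2$. Choose an epimorphism $F\to J$ with $F\in\cP$ and kernel $F_1$. Its composite with $\bar f$ has kernel $F_1\oplus K$, so $F\oplus F_1\oplus K\cong F\oplus F_1$ by Schanuel's lemma.

It remains to see that $K\neq0$. The map $f$ induces $\alpha\colon B\to J$ and $\beta\colon J\to B$ with $\alpha\beta=\bar f^2$ and $\beta\alpha=f^2$. If $K=0$, then $\beta$ is a split monomorphism. It is thus zero or invertible, and so is $f^2$, contrary to the assumption.
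\end{proof}

Let $k$ be a field and let $kQ$ be the linear path category of a quiver $Q$. Its finitely generated projective modules form a hereditary category $\cP_Q$. The representable module $P_v$ has the paths ending at $v$ as a basis, and an arrow $u\to v$ gives a morphism $P_u\to P_v$. The $P_v$ are indecomposable and pairwise non-isomorphic. Note that modules are representations of $Q\op$.

\begin{lem}\label{lem:lewin}
Every object of $\cP_Q$ is a sum of modules $P_v$. If $B$ is bound and $N$ is finitely presented, then $\Hom(B,N)$ is finite dimensional.
\end{lem}

\begin{proof}
Let $F$ be a finite sum of modules $P_v$ and let $K\subseteq F$ be finitely generated. Say that a basis path of $F$ \emph{prolongs} $p$ if it is $pq$ for a possibly trivial path $q$. Well-order the arrows. Then well-order the basis of $F$ by length, next by summand, and finally lexicographically from the end. This order is compatible with prolongation.

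If the leading path of one generator of $K$ prolongs that of another, we can lower it by a subtraction. After finitely many steps we have nonzero generators $g_i\in K(u_i)$ whose leading paths $\ell_i$ do not prolong each other. The elements $g_iq$ then have distinct leading paths. So $K\cong\bigoplus P_{u_i}$, which proves the first claim.

Now let $N=F/K$. The basis paths which neither prolong nor are prolonged by any $\ell_i$ span a submodule $F_0$ with $F_0\cap K=0$. The quotient $N/F_0$ is spanned by the finitely many paths which some $\ell_i$ prolongs. As $F_0$ is projective, $\Hom(B,N)$ embeds into the finite dimensional space $\Hom(B,N/F_0)$.
\end{proof}

\section{A combinatorial guide to the classification}\label{sec:guide}

In this section we relate height functions to sequences of reflections and describe the plan of the proof.

\begin{defn}
A \textbf{height function} on $Q$ is a function $h\colon Q_0\to\Z$ with $h(u)-h(v)\in\{0,1\}$ for every arrow $u\to v$. The quiver $Q^h$ is obtained by reversing the arrows with $h(u)-h(v)=1$. We call $h$ \textbf{proper} if
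\begin{enumerate}
\item every vertex with $h(v)\ne0$ meets only finitely many arrows, and
\item only finitely many paths end at $v$ when $h(v)>0$, and only finitely many start at $v$ when $h(v)<0$.
\end{enumerate}
We call $h$ \textbf{admissible} if $h$ is proper on $Q$ and $-h$ is proper on $Q^h$.
\end{defn}

Note that $h$ is admissible on $Q$ if and only if $-h$ is admissible on $Q\op$, and that $(Q\op)^{-h}=(Q^h)\op$.

\begin{egs}\label{egs:height}
\begin{enumerate}
\item Let $Q$ be a star with infinitely many arrows pointing to the center. The function which is $1$ on the leaves and $0$ at the center is admissible and reverses all arrows.
\item Let $Q$ be $0\to1\to2\to\cdots$. The height functions which reverse all arrows are $n\mapsto c-n$, and none of them is proper.
\item A proper height function vanishes on every oriented cycle. Hence it never reverses an arrow whose two ends carry loops.
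\end{enumerate}
\end{egs}

By a \textbf{reflection} of a quiver we mean the reversal of all arrows at a source or sink which meets only finitely many arrows. The \textbf{count} of a finite sequence of reflections is the function $g$ whose value at $v$ is the number of source reflections at $v$ minus the number of sink reflections at $v$. It is a height function, and the sequence leads from $Q$ to $Q^g$.

The repetition $\Z Q$ has the vertices $(v,n)\in Q_0\times\Z$, and arrows $(u,n)\to(v,n)$ and $(v,n)\to(u,n+1)$ for each arrow $u\to v$ of $Q$. If $h$ is a height function, then $n-h(v)$ does not decrease along arrows of $\Z Q$. The full subquiver on which it has a given value is a copy of $Q^h$. In particular,
\begin{equation}\label{eq:paths}
\{\text{paths }u\to v\text{ in }Q^h\}=\{\text{paths }(u,h(u))\to(v,h(v))\text{ in }\Z Q\}.
\end{equation}
Let $R^+$ be the full subquiver on the vertices $(v,n)$ with $0\le n<h(v)$.

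\begin{lem}\label{lem:region}
If $h$ is proper, then only finitely many paths in $R^+$ end at a given vertex. If $h$ is admissible, then also only finitely many start there.
\end{lem}

\begin{proof}
The quiver $R^+$ is locally finite, so by K\"onig's lemma it suffices to exclude infinite paths. Going backwards along an infinite path, $n$ is eventually constant. This gives an infinite path in $Q$ ending at a vertex with $h>0$. Going forwards, $n-h(v)$ is eventually constant. This gives an infinite path in $Q^h$ starting at a vertex with $h>0$.
\end{proof}

\begin{lem}\label{lem:approx}
A height function $h$ is proper if and only if, for each finite $W\subseteq Q_0$, there is a finite sequence of reflections whose count agrees with $h$ on $W$. In that case the sequence can be chosen so that the count at each vertex $v$ moves monotonically and stays between $0$ and $h(v)$.
\end{lem}

\begin{proof}
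Let $g$ be a count with $g(v)>0$. Every vertex on a path ending at $v$ has $g>0$ and has therefore been reflected. There are finitely many such vertices, each meets finitely many arrows, and none lies on an oriented cycle, since reflections never change an oriented cycle. So finitely many paths end at $v$. Together with the dual statement this proves sufficiency.

Conversely, let $h$ be proper. We may ignore isolated vertices. Take the vertices of $R^+$ lying over $W$ and all their predecessors in $R^+$. By Lemma~\ref{lem:region} this set is finite and can be listed in an order compatible with the arrows. It contains every predecessor of its members with non-negative second coordinate. We reflect at the first coordinates in this order. When $(v,n)$ is reached, the current count $g$ satisfies $g(v)=n$. Moreover $g(u)\ge n+1$ for arrows $u\to v$, and $g(x)\ge n$ for arrows $v\to x$. So $v$ is indeed a source of $Q^g$. The vertices with $h<0$ are treated dually. The two parts do not interfere, because no arrow joins a vertex with $h>0$ to one with $h<0$.
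\end{proof}

The plan for passing from a derived equivalence to a height function is now the following.
\begin{enumerate}
\item View the projectives of $Q$ and of $Q'$ as two subcategories of one triangulated category (\S\ref{sec:slices}).
\item If they have an object in common, show that any neighbor of it becomes common after finitely many reflections (\S\ref{sec:common}).
\item Show that a common object can always be found. Then every finite part of one subcategory is reached from the other, and Lemma~\ref{lem:approx} applies (\S\ref{sec:quivers}).
\end{enumerate}

\section{Slices and their reflections}\label{sec:slices}

In this section we set up the comparison of two derived equivalent hereditary categories. Let $D$ be the unbounded derived category of modules over a hereditary category, and let $\cT\subseteq D$ consist of the compact objects.

\begin{defn}
A \textbf{slice} is a full additive subcategory $\cP\subseteq\cT$ which is closed under summands, is hereditary, generates $\cT$ as a thick subcategory, and satisfies $\Hom(\cP,\cP[n])=0$ for $n\ne0$.
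\end{defn}

By tilting theory \cite[\S9]{Keller}, a slice $\cP$ identifies $D$ with the derived category of $\cP$-modules and $\cT$ with $K^b(\cP)$. The duality between $K^b(\cP)$ and $K^b(\cP\op)$ preserves slices, so every statement about slices in $\cT$ has a dual.

Put $\cT_{2n}=\cP[n]$ and $\cT_{2n+1}=\cB[n]$. A complex of modules is isomorphic in $D$ to the sum of its shifted homologies. So by Lemma~\ref{lem:chain} each $X\in\cT$ is a finite sum of \textbf{components} $X_i\in\cT_i$. We have
\begin{equation}\label{eq:order}
\Hom(\cT_i,\cT_j)=0\quad\text{if }j<i,\text{ and also if }j>i+1\text{ and }i\text{ or }j\text{ is even.}
\end{equation}
Thus morphisms are triangular matrices and $X\mapsto X_i$ is an additive functor. It also follows that a slice is \textbf{convex}: a chain of nonzero morphisms between indecomposables which starts and ends in $\cP$ lies in $\cP$.

For a second slice $\cP'$ we write $\cB'$ and $\cT'_j$. If $\cP'\subseteq\cP$, then $\cP'=\cP$. Indeed, an object of $\cP$ is then a $\cP'$-module without extensions by objects of $\cP'$, so its bound part is zero. We call an object a \textbf{brick} if its endomorphism ring is a division ring.

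\begin{lem}\label{lem:brick}
Let $\cP,\cP'$ be slices.
\begin{enumerate}
\item An absorbed object of $\cP$ has no components in $\cT'_j$ for odd $j$.
\item Every indecomposable object of $\cP'\cap\cB[n]$ is a brick.
\end{enumerate}
\end{lem}

\begin{proof}
An isomorphism $Y\oplus K\cong Y$ passes to components, and a bound module is not isomorphic to a proper summand of itself by Lemma~\ref{lem:chain}. This proves (i).

For (ii), let $n=0$ and let $f$ be a nonzero endomorphism of such an object $B$. By (H2) it is injective as a map of $\cP'$-modules, so it is not nilpotent. Suppose that it is not invertible. Lemma~\ref{lem:fitting} gives a nonzero absorbed $\cP$-submodule $K\subseteq B$ killed by a power of $f$. A nonzero component of $K$ with respect to $\cP'$ has a nonzero map to $B$. By (i) and \eqref{eq:order} it lies in $\cP'$. This contradicts the injectivity of $f$ over $\cP'$.
\end{proof}

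Next we recall the translate of a compact brick; compare \cite{Krause}.

\begin{con}\label{con:nu}
Let $C\in\cT$ be a brick and put $\Delta=\End(C)$. By Brown representability there is an object $\nu C\in D$ representing $\Hom_\Delta(\Hom(C,-),\Delta)$. We put $\tau C=\nu C[-1]$. The universal element is a bijection $\Hom(C,\nu C)\to\Delta$. Let $e\colon C\to\nu C$ be the preimage of $1$. Then
\begin{equation}\label{eq:nu}
e\neq0\text{ factors through every nonzero morphism }C\to Y\text{ or }Y\to\nu C.
\end{equation}
In particular, $\Hom(C,Y)\neq0$ if and only if $\Hom(Y,\nu C)\ne0$.
\end{con}

\begin{lem}\label{lem:nu}
Let $C,C'\in\cT$ be bricks and let $\cP$ be a slice.
\begin{enumerate}
\item The object $\nu C$ is indecomposable, and $\nu C\cong\nu C'$ implies $C\cong C'$.
\item If $\Hom(C,C')\neq0$, then $\Hom(\tau C,\tau C')\neq0$.
\item If $C\in\cP$, then $\nu C$ is a $\cP$-module. If $C\in\cB$, then $\tau C$ is a $\cP$-module.
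\end{enumerate}
\end{lem}

\begin{proof}
The map $e$ cannot factor through two complementary summands. If $\nu C=\nu C'$, then $e$ and $e'$ factor through each other, so $C\cong C'$. For (ii), apply \eqref{eq:nu} twice, passing through $\Hom(C',\nu C)$. For (iii), apply it to $Y\in\cP[n]$.
\end{proof}

\begin{defn}
Let $X\in\cP$ be a brick and put $\cP_0=\{Y\in\cP\mid\Hom(Y,X)=0\}$. We call $X$ a \textbf{source} of $\cP$ if every object of $\cP$ is of the form $X^n\oplus Y$ with $Y\in\cP_0$, and if there is a morphism $X\to E$ with $E\in\cP_0$ which induces $\Hom(E,-)\cong\Hom(X,-)$ on $\cP_0$. In that case we form the \textbf{reflection triangle}
\begin{equation}\label{eq:triangle}
X\to E\to X^\dagger\to X[1].
\end{equation}
The \textbf{reflection} of $\cP$ at $X$ consists of the objects $(X^\dagger)^n\oplus Y$ with $Y\in\cP_0$. \textbf{Sinks} and their reflections are defined dually.
\end{defn}

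\begin{lem}\label{lem:reflect}
The reflection $\widetilde\cP$ of a slice $\cP$ at a source $X$ is a slice. The object $X^\dagger$ is a sink of it, the reflection at this sink is $\cP$, and $\tau X^\dagger\cong X$.
\end{lem}

\begin{proof}
For $Y\in\cP_0$ and all $n$, the triangle \eqref{eq:triangle} gives
\begin{equation}\label{eq:bgp}
\begin{gathered}
\Hom(X^\dagger,Y[n])=0,\qquad\Hom(Y,X^\dagger[n])\cong\Hom(Y,E[n]),\\
\Hom(X^\dagger,X^\dagger[n])\cong\Hom(X^\dagger,X[n+1])\cong\Hom(X,X[n]).
\end{gathered}
\end{equation}
So $X^\dagger$ is a brick and $\widetilde\cP$ has no self-extensions. It generates $\cT$. It is closed under summands, since a triangular idempotent matrix is conjugate to its diagonal.

The category $\cP_0$ is hereditary. Indeed, a submodule of a projective $\cP_0$-module generates a projective $\cP$-module. The latter is a quotient, hence a summand, of a sum of objects of $\cP_0$, and it restricts to the given submodule. The same holds on the left.

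Over $\widetilde\cP$, the submodules of objects of $\cP_0$ and the proper submodules of $X^\dagger$ vanish at $X^\dagger$ and are submodules of projective $\cP_0$-modules. So they are projective, and by Kaplansky's argument all submodules of projectives are. A left $\widetilde\cP$-module is a left $\cP_0$-module $N$ together with a map $N(E)\to V$ of vector spaces over $\End(X^\dagger)$. It is projective exactly when $N$ is projective and this map is injective, and that condition passes to submodules. Hence $\widetilde\cP$ is a slice, and the claims about the sink follow from \eqref{eq:bgp}.

Finally, \eqref{eq:nu} and \eqref{eq:bgp} show that $\tau X^\dagger$ is a $\cP$-module vanishing on $\cP_0$. It is thus a sum of copies of $X$, and it is indecomposable.
\end{proof}

The sources of $\cP_Q$ are the $P_v$ such that $v$ is a source of $Q$ meeting finitely many arrows. In that case $E=\bigoplus_{v\to x}P_x$, and by \eqref{eq:bgp} the reflected slice belongs to the reflected quiver. For rings, \eqref{eq:bgp} gives the matrix description in the introduction.

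\section{Derived equivalences: the case of a common object}\label{sec:common}

This section contains the central step, in which reflections are produced from an object shared by two slices. For rings this is all that is needed. Note that a projective module $B$ which is a brick has a largest proper submodule $\rad B$, because its proper submodules are those which vanish at $B$.

\begin{prop}\label{prop:step}
Let $\cP,\cP'$ be slices and let $B\in\cP'\cap\cB$ be indecomposable. Suppose that the radical of the $\cP'$-module $B$ has a nonzero summand $Z\in\cP\cap\cP'$. Then finitely many reflections at sources take $\cP$ to a slice which contains $B$ and all the subcategories $\cP\cap\cP'[n]$.
\end{prop}

\begin{proof}
The object $B$ is a brick by Lemma~\ref{lem:brick}. We put $P=\tau B$. Let $M$ be the transpose of $B$ over $\cP$, so that $M(Y)=\Hom(B,Y[1])$. By \eqref{eq:nu}, $M(Y)\neq0$ if and only if $\Hom(Y,P)\neq0$.

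\emph{Step 1: $P$ belongs to $\cP$ and embeds into $Z$.}
We first work with $\cP'$-modules. The simple module $B/\rad B$ embeds into the module $\nu B$ by \eqref{eq:nu}. The projection $\rad B\to Z$ does not extend to $B$, since $\Hom(\cB,\cP)=0$. Hence $\Ext^1(B/\rad B,Z)\neq0$. As $\cP'$ is hereditary, it follows that $\Ext^1(\nu B,Z)\neq0$, that is, $\Hom(P,Z)\neq0$. On the other hand, $P$ is an indecomposable $\cP$-module by Lemma~\ref{lem:nu}. So the claim follows from (H2).

\emph{Step 2: $M$ vanishes on $\cP\cap\cT'_j$ for $j\ne-1$.}
Since $B\in\cP'$, by \eqref{eq:order} we only have to consider $Y\in\cP$ with $Y[1]\in\cP'$. A nonzero map $B\to Y[1]$ would be injective over $\cP'$, and so nonzero on $Z$. But $\Hom(Z,Y[1])=0$, because $Z,Y\in\cP$.

\emph{Step 3: $M$ has finite length.}
For $C\in\cB$ we have $\Hom(C,P)=0$, and therefore $\Ext^1(C^t,M)\cong\Hom(B,C[1])=0$. Thus $M$ is injective in the category of finitely presented left modules. By heredity, so are its finitely presented quotients.

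Let $N\subsetneq M$ be a bound submodule and let $M_1$ be an indecomposable summand of $M/N$. The image of an endomorphism of $M_1$ splits off, so nonzero endomorphisms are surjective. Suppose that one of them is not invertible. By Lemma~\ref{lem:fitting}, $M_1$ contains $\Hom(Y,-)$ for a nonzero absorbed $Y\in\cP$. Then $M(Y)\ne0$, which contradicts Step~2 and Lemma~\ref{lem:brick}(i). Hence $C=M_1^t$ is a bound brick with a nonzero map to $B$.

By Lemma~\ref{lem:nu} and (H2), the object $X=\tau C$ belongs to $\cP$ and embeds into $P$. It lies in $\cT'_{-1}$ by Step~2, so it is a brick by Lemma~\ref{lem:brick}. By \eqref{eq:nu}, the element $e\in M_1(X)$ lies in every nonzero submodule of $M_1$. It therefore generates a simple submodule $S$, which is finitely presented. If $S(Y)\ne0$, then there are maps $X\to Y\to X$ whose composite fixes $e$. Consequently
\begin{equation}\label{eq:support}
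S(Y)\neq0\quad\Longleftrightarrow\quad X\text{ is a summand of }Y.
\end{equation}
If $S$ were projective, it would be isomorphic to $\Hom(X,-)$. Since $X$ embeds into $Z$, we would get $M(Z)\neq0$, contrary to Step~2. So $S$ is bound, and its preimage in $M$ is a bound submodule strictly larger than $N$.

By Lemma~\ref{lem:chain} this process stops. We obtain a finite composition series of $M$ whose factors are finitely presented modules $S$ as in \eqref{eq:support}.

\emph{Step 4: the reflections.}
Let $\cX$ be the set of isomorphism classes of indecomposable objects of $\cP$ with a nonzero map to $P$. By Step~3 it consists of the finitely many bricks attached to the composition factors of $M$. By (H2), the existence of nonzero maps is a partial order on $\cX$. Let $X$ be minimal, with composition factor $S$.

We claim that $X$ is a source. Decompose an object of $\cP$ into its components with respect to $\cP'$. Those outside $\cT'_{-1}$ have no nonzero maps to $X\subseteq P$ by Step~2. The remaining one is a finite sum of indecomposables, and by minimality those which map nontrivially to $X$ are isomorphic to $X$. Moreover, there is an exact sequence
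\[
0\to\Hom(E,-)\to\Hom(X,-)\to S\to0
\]
with $E\in\cP$. Evaluating at the brick $X$ gives $E\in\cP_0$, and $S$ vanishes on $\cP_0$ by \eqref{eq:support}. This proves the claim.

Let $\widetilde\cP$ be the reflection at $X$. It contains all $\cP\cap\cP'[n]$, as these lie in $\cP_0$. If $X\cong P$, then $\tau X^\dagger\cong\tau B$, so that $B\cong X^\dagger$ and we are done. Otherwise $\widetilde\cP$ contains $P$ and $Z$. There are nonzero maps $Z\to B$ and $B\to P[1]$, so $B$ is bound over $\widetilde\cP$. Thus the hypotheses hold again for $\widetilde\cP$. Since $\Hom(X^\dagger,P)=0$, the set $\cX$ has lost one element, and we conclude by induction.
\end{proof}

A ring is called connected if it has no central idempotents other than $0$ and $1$.

\begin{thm}\label{thm:rings}
Let $R$ be a connected hereditary ring which is not semiprimary, and let $T$ be a tilting complex over $R$. Then $\End(T)$ is hereditary if and only if, for some $n$, the category $\add T[n]$ is obtained from $\add R$ by finitely many reflections.
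\end{thm}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:reflect}. For the converse, consider the slices $\cP=\add R$ and $\cP'=\add T$. Suppose that $\cP\cap\cP'[n]=0$ for all $n$. Then $R$ is a finite sum of bricks by Lemma~\ref{lem:brick}. Their isomorphism classes are partially ordered by the existence of nonzero maps, so $R$ is semiprimary. After shifting $T$ we may therefore assume that $\cZ=\cP\cap\cP'\neq0$.

The odd components of $T$ are finite sums of bricks. By the Krull--Schmidt theorem, the number $m$ of isomorphism classes of indecomposables in $\cP'\cap\bigcup_n\cB[n]$ is finite. We use induction on $m$.

If $\cP'=\cZ$, then $\cP'=\cP$. Otherwise, as $\End(T)$ is connected, there is a nonzero morphism between $\cZ$ and some $\cP'\cap\cT_i$ with $i\ne0$. By \eqref{eq:order} and duality we may assume that it goes from $\cZ$ to $\cP'\cap\cB$. The finitely many bricks in $\cP'\cap\cB$ which receive a nonzero map from $\cZ$ are partially ordered as before. Let $B$ be a minimal one.

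Over $\cP'$, a nonzero map from $\cZ$ to $B$ is not surjective. By (H1) it lands in a summand $Y\in\cP'$ of $\rad B$. The only components of $Y$ which can receive a nonzero map from $\cZ$ are $Y_0$ and $Y_1$, and the minimality of $B$ rules out $Y_1$. So $Y_0\in\cZ$ is nonzero and Proposition~\ref{prop:step} applies. After the reflections which it provides, the objects of $\cP'$ that were shifted projectives still are, and $B$ has become projective. Hence $m$ has decreased.
\end{proof}

\section{Derived equivalences of arbitrary quivers}\label{sec:quivers}

In this section we attach an admissible height function to a derived equivalence. We fix a field $k$, connected quivers $Q$ and $Q'$, and a $k$-linear exact equivalence of the derived categories of $kQ$ and $kQ'$. Then $\cP=\cP_Q$ and $\cP'=\cP_{Q'}$ are slices in the same category $\cT$. We write $P_v$ and $P'_w$ for their indecomposables. If one of the quivers has no arrows, then $\cT\simeq D^b(k)$ and both are points. We exclude this case.

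For finite dimensional path algebras the two slices need not meet, even after a shift. We first show that this phenomenon is essentially confined to that situation.

\begin{prop}\label{prop:finite}
Suppose that $\cP\cap\cP'[n]=0$ for all $n$. Then in both quivers only finitely many paths start or end at any given vertex.
\end{prop}

\begin{proof}
Each $P_v$ lies in some $\cB'[n_v]$, and an arrow $u\to v$ gives $n_v-n_u\in\{0,1\}$. Suppose that the difference is $1$. As $\Ext^1$ is right exact, the map $P_u\to P_v$ then factors through an object $Y\in\cP'[n_v]$. By \eqref{eq:order} it factors through the component $Y_0\in\cP\cap\cP'[n_v]=0$, which is absurd. After a shift we may thus assume that $\cP\subseteq\cB'$. By Lemma~\ref{lem:lewin} for $Q'$, there are finitely many paths between any two vertices of $Q$.

Suppose that infinitely many vertices have a path to $v$. For a finite set $V\subseteq Q_0$, let $N_V$ be the $\cP'$-submodule of $P_v$ generated by the images of all maps $P_u\to P_v$ such that no path leads from $V$ to $u$. Only finitely many vertices lie on paths from $V$ to $v$, so $N_V\neq0$. By Lemma~\ref{lem:chain} the modules $N_V$ are bound, and they equal a fixed module $N$ for all sufficiently large $V$.

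Choose a nonzero map $P'_w\to N$. Take $V$ so large that $N_V=N$ and that $P'_w$ lies in the thick subcategory generated by the $P_x$ with $x\in V$. Since $P'_w$ is projective over $\cP'$, the map lifts to a sum of objects $P_u$ as above. But $\Hom(P'_w,P_u)=0$ for each of them, a contradiction. So finitely many paths end at $v$. The other claims follow by duality and symmetry.
\end{proof}

For such quivers we can appeal to Auslander--Reiten theory. The following is contained in \cite{Happel}, \cite{Ringel}, and \cite[Ch.~VIII]{ARS} for finite quivers, and in \cite[\S\S4, 5, 7]{BLP} for infinite ones.

\begin{thm}\label{thm:AR}
Let $Q$ be a connected quiver in which only finitely many paths start or end at any vertex. Then $K^b(\cP_Q)$ has Auslander--Reiten triangles, and the $P_v$ lie in a component of the Auslander--Reiten quiver of the form $\Z Q$. Every component which is not a shift of this one is a tube or of the form $\Z A_\infty$. If $Q$ is of type $A_\infty$, there are no such further components.
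\end{thm}

\begin{prop}\label{prop:reach}
After replacing $\cP'$ by a shift, every finite set of objects of $\cP'$ lies in a slice obtained from $\cP$ by finitely many reflections, and the same holds with $\cP$ and $\cP'$ exchanged.
\end{prop}

\begin{proof}
We first find a slice $\widetilde\cP$ which is obtained from $\cP$ by finitely many reflections and meets a shift of $\cP'$ nontrivially. If $\cP$ itself does not do, then Proposition~\ref{prop:finite} allows us to apply Theorem~\ref{thm:AR} to both quivers. If the component $\Z Q'$ were not a shift of $\Z Q$, then $Q'$ would be of type $A_\infty$, and the last sentence of that theorem would give a contradiction. So some $P'_w$ is a shift of some $\tau^{-n}P_v$. The constant height function $n$ on $Q$ is proper. By Lemmas~\ref{lem:approx} and \ref{lem:reflect}, finitely many reflections lead to a slice $\widetilde\cP$ containing $\tau^{-n}P_v$. We shift $\cP'$ accordingly.

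Now suppose that a slice contains $P'_{w}$, and let $w\to x$ be an arrow of $Q'$. By \eqref{eq:order}, the object $P'_x$ either lies in this slice or is bound over it. In the second case it is a brick, and its radical over $\cP'$ is $\bigoplus_{y\to x}P'_y$, of which $P'_w$ is a summand. By Proposition~\ref{prop:step}, finitely many reflections add $P'_x$ to the slice without removing any object of $\cP'$. Arrows $x\to w$ are treated dually. Since $Q'$ is connected, this proves the first claim.

If $Q$ is finite, it follows that $Q'$ is finite and that $\cP'$ itself is reached. We can then reverse the reflections. If $Q$ is infinite, then $\widetilde\cP$ contains some $P_v$. The previous paragraph, applied to $\widetilde\cP$ in the role of $\cP'$, leads from $\cP'$ to a slice containing $P_v$. Applying it once more, with $\cP$ in that role, gives the second claim.
\end{proof}

\begin{thm}\label{thm:height}
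There are an admissible height function $h$ on $Q$ and an isomorphism $Q'\cong Q^h$ such that, after a shift of $\cP'$, we have $P'_v\cong\tau^{-h(v)}P_v$ for all $v$.
\end{thm}

\begin{proof}
Consider all slices obtained from $\cP$ or $\cP'$ by finitely many reflections. Let \emph{linkage} be the equivalence relation on their indecomposables generated by isomorphism and by the pairs $(X,X^\dagger)$ from reflection triangles. We have $\tau X^\dagger\cong X$, and $\tau$ is injective by Lemma~\ref{lem:nu}. So two linked objects are the ends of a sequence $Y_0,\dots,Y_r$ with $Y_{j+1}\cong Y_j^\dagger$.

If both ends lie in one slice, then $r=0$. Indeed, the middle terms of the triangles \eqref{eq:triangle} are nonzero, so $Y_j$ is joined to $Y_{j+1}$ by a chain of nonzero maps between indecomposables. By convexity all $Y_j$ lie in the slice. For $r>0$ this contradicts $\Hom(Y_1,Y_0[1])\neq0$.

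Together with Proposition~\ref{prop:reach}, this shows that linkage defines a bijection $Q_0\cong Q'_0$, which we use as an identification. It also shows that the signed number $h(v)$ of steps from $P_v$ to $P'_v$ is well defined. Let $W\subseteq Q_0$ be finite. A sequence of reflections from $\cP$ to a slice containing the $P'_v$ with $v\in W$ has a count $g$ which agrees with $h$ on $W$. Hence $h$ is a height function, and it is proper by Lemma~\ref{lem:approx}. By symmetry, $-h$ is a proper height function on $Q'$.

It remains to see that $Q'$ and $Q^g$ have the same number of arrows from $u$ to $v$ for all $u,v\in W$. Take the full subcategory on the $P'_v$ with $v\in W$. Factor out the morphisms which pass through finite sums of other indecomposables of $\cT$. By convexity, the result is the linear path category of the full subquiver on $W$, both of $Q'$ and of $Q^g$. Let $J$ be the kernel of any $k$-linear functor from this category to the linearized discrete category on $W$ which fixes the objects. Up to an automorphism which adds scalars to loops, $J$ is the ideal generated by the arrows. So in both quivers the number of arrows from $u$ to $v$ is $\dim_k(J/J^2)(u,v)$.
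\end{proof}

\section{Infinite composites of reflections}\label{sec:infinite}

In this section we realize admissible height functions by strong stable equivalences. If $h$ has finite support, this follows from Lemma~\ref{lem:approx} and the main theorem of \cite{GS}. In general we knit in spectra and use Proposition~\ref{prop:transfer}.

\begin{prop}\label{prop:realize}
If $h$ is an admissible height function on $Q$, then $Q\sse Q^h$.
\end{prop}

\begin{proof}
We may assume that $h$ vanishes at isolated vertices. The free category on a quiver is also free as an $\infty$-category. So a diagram in $\Sp[Q]$ whose shape is a quiver $\Gamma$ is just a choice of objects $P_y$ and of one morphism for each arrow. Call the diagram \emph{free} if all induced maps $\Sigma^\infty_+\Gamma(y,z)\to\map(P_y,P_z)$ to mapping spectra are equivalences. Given a source $v$ meeting finitely many arrows, replace $P_v$ by the cofiber of $P_v\to\bigoplus_{v\to x}P_x$. The computation \eqref{eq:bgp}, carried out with mapping spectra, shows that this turns a free diagram into a free diagram on the reflected quiver. The dual statement holds for sinks.

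Place the representables of $\Sp[Q]$ at the vertices $(v,0)$ of $\Z Q$. For $(v,n)\in R^+$, define the object at $(v,n+1)$ and the morphisms into it by a cofiber sequence
\begin{equation}\label{eq:mesh}
P_{(v,n)}\to\bigoplus_{(v,n)\to y}P_y\to P_{(v,n+1)}.
\end{equation}
The sum is finite. Each component of the first map either belongs to the diagram of representables or is defined at a predecessor of $(v,n)$ in $R^+$. By Lemma~\ref{lem:region}, this is a well-founded recursion. Where $h$ is negative we proceed dually, using fibers.

For each height function $g$ lying between $0$ and $h$ we obtain a diagram $v\mapsto P_{(v,g(v))}$ of shape $Q^g$. It is free if $g$ is the count of a monotone sequence as in Lemma~\ref{lem:approx}. Given $u$ and $v$, choose such a count which agrees with $h$ at $u$ and $v$. By \eqref{eq:paths}, the paths from $u$ to $v$ in $Q^g$ and in $Q^h$ are the same paths of $\Z Q$. Hence the diagram of shape $Q^h$ is free as well.

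Let $\cK$ and $\cK'$ be the stable subcategories generated by the objects $P_{(v,0)}$ and $P_{(v,h(v))}$, respectively. Then $\cK'\subseteq\cK$ by construction. Conversely, in \eqref{eq:mesh} each of the vertices $y$ and $(v,n+1)$ either lies in $R^+$ or is of the form $(x,h(x))$. Using the second part of Lemma~\ref{lem:region}, induction on the length of the longest path in $R^+$ starting at $(v,n)$ shows that $P_{(v,n)}\in\cK'$. With the dual argument we get $\cK=\cK'$.

The induced cocontinuous functor $\Sp[Q^h]\to\Sp[Q]$ is thus fully faithful on representables and sends them to compact generators. It is therefore an equivalence, and it satisfies the hypothesis of Proposition~\ref{prop:transfer}.
\end{proof}

We now have all the ingredients of the classification.

\begin{thm}\label{thm:main}
The following are equivalent for arbitrary quivers $Q$ and $Q'$.
\begin{enumerate}
\item The quivers $Q$ and $Q'$ are strongly stably equivalent.
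\item For some field $k$, there is a $k$-linear exact equivalence between the derived categories of representations of $Q$ and of $Q'$ over $k$.
\item There is an admissible height function $h$ on $Q$ such that $Q'\cong Q^h$.
\end{enumerate}
\end{thm}

\begin{proof}
To deduce (ii) from (i), take the derivator of a prime field. Assume (ii). An equivalence respects the decomposition into blocks, so it matches the connected components of $Q$ and $Q'$. Theorem~\ref{thm:height}, applied to each component, gives (iii) for the opposite quivers, and this is equivalent to (iii). Finally, (iii) implies (i) by Proposition~\ref{prop:realize}.
\end{proof}

\section{Applications to abstract representation theory}\label{sec:applications}

In this section we spell out what the classification says in some special cases. To begin with, a derived equivalence of two quivers over a single field implies one over every ring, every scheme, and every ring spectrum. Moreover, the underlying graph of an arbitrary quiver is a derived invariant; for finite acyclic quivers compare \cite[Prop.~5.3]{GSbasic}. All orientations of a finite tree are strongly stably equivalent \cite{GStree}. By Examples~\ref{egs:height}, this fails for infinite trees.

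For finite quivers there is a criterion in terms of walks, which extends the condition for cycles in \cite[\S10]{GS}. The \textbf{signed length} of a walk is the number of arrows that it traverses forwards minus the number that it traverses backwards.

\begin{cor}\label{cor:finite}
The following are equivalent for finite quivers $Q$ and $Q'$.
\begin{enumerate}
\item We have $Q\sse Q'$.
\item Up to isomorphism, $Q'$ is obtained from $Q$ by finitely many reflections.
\item Up to isomorphism, $Q'$ is obtained from $Q$ by reversing a set of arrows in a way that preserves the signed length of every closed walk, and of every walk both of whose ends lie on oriented cycles of $Q$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:approx}, both (i) and (ii) say that $Q'\cong Q^h$ for a proper $h$. On a finite quiver, a height function is proper exactly when it vanishes on all oriented cycles. The first condition in (iii) says that the indicator function of the reversed arrows has the form $(u\to v)\mapsto h(u)-h(v)$. The second says that, within each component, $h$ takes a single value on the oriented cycles. This value can be normalized to zero.
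\end{proof}

In the presence of an oriented cycle there is a normal form. It also determines the group $\operatorname{DPic}_k$ of two-sided tilting complexes, which was computed for finite acyclic quivers by Miyachi and Yekutieli \cite{MY}.

\begin{cor}\label{cor:normal}
\begin{enumerate}
\item Two quivers without sources are strongly stably equivalent, or derived equivalent over a field, only if they are isomorphic.
\item A finite connected quiver $Q$ with an oriented cycle is strongly stably equivalent to a quiver $Q^\circ$ without sources, which is unique up to isomorphism.
\item In the situation of (ii), for every field $k$ we have
\[
\operatorname{DPic}_k(kQ)\cong\Z\times\operatorname{Out}_k(kQ^\circ).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $h$ be admissible. If $h(v)>0$, then a longest path ending at $v$ in $Q$ starts at a source. If $h(v)<0$, the same holds in $Q^h$. So if neither quiver has a source, then $h=0$. This proves (i).

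For (ii), reflect at sources for as long as possible. The count vanishes on the oriented cycle and is bounded by the distance from it, so the process ends.

For (iii) we may assume that $Q=Q^\circ$. A two-sided tilting complex $T$ gives a $k$-linear autoequivalence, and the height function of Theorem~\ref{thm:height} vanishes by the proof of (i). So a shift of $T$ is free of rank one as a right module. It is then the regular bimodule twisted by an automorphism, which is unique up to inner automorphisms.
\end{proof}

There is a corresponding rigidity statement for rings.

\begin{cor}
Let $R$ be a nonzero connected hereditary ring with no simple projective left or right module. Every tilting complex over $R$ with hereditary endomorphism ring is a shifted progenerator. In particular, every hereditary ring derived equivalent to $R$ is Morita equivalent to $R$.
\end{cor}

\begin{proof}
A nonzero semiprimary ring has a nonzero socle, which is projective in the hereditary case. So $R$ is not semiprimary and Theorem~\ref{thm:rings} applies. A source or sink of $\add R$ would give a simple projective module on one side, so there are no reflections.
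\end{proof}

\appendix

\section{An equivalence which is not built from reflections}\label{sec:exotic}

Here we show that Theorem~\ref{thm:rings} does not extend to semiprimary rings. The skew fields that we use are a variant of Cohn's quadratic extensions with different left and right degrees \cite{CohnQuad}.

\begin{lem}\label{lem:fields}
There are skew fields $F\supseteq L_0\supseteq L_1\supseteq L_2$ and an element $t\in F\setminus L_0$ with the following properties.
\begin{enumerate}
\item We have $t^2\in L_2$ and $ta=\sigma(a)t+\partial(a)$ for $a\in L_0$, where $\sigma\colon L_0\to L_2$ is an isomorphism and $\partial(L_i)\subseteq L_i$ for $i=0,1,2$.
\item For $i=0,1$, the left dimension of $L_i$ over $L_{i+1}$ is infinite.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E_0$ be the free field over $\mathbb{F}_2$ on generators $x_{ij},y_{ij}$ with $i,j\ge0$. It is the universal localization of the free algebra at the full matrices \cite[Ch.~7]{Cohn}. On the free algebra, let $\sigma$ be the endomorphism raising the first index of each generator by one. Let $\partial$ be the additive map raising the second index and satisfying $\partial(ab)=\sigma(a)\partial(b)+\partial(a)b$. As $\sigma$ has a left inverse, it preserves full matrices. The homomorphism $a\mapsto\left(\begin{smallmatrix}\sigma a&\partial a\\0&a\end{smallmatrix}\right)$ to matrices over $E_0$ therefore inverts them, so $\sigma$ and $\partial$ extend to $E_0$. They commute, since $\sigma\partial$ and $\partial\sigma$ satisfy the same Leibniz rule and agree on generators.

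Let $E_1$ be the subfield generated by all generators other than the $x_{0j}$. Let $E_2=\sigma(E_0)$, which omits the $y_{0j}$ too. Each $E_i$ is stable under $\sigma$ and $\partial$.

The skew polynomial ring $E_0[t]$ with $ta=\sigma(a)t+\partial(a)$ is a left Ore domain. Let $F$ be its field of left fractions. In characteristic two, the element $c=t^2$ satisfies $ca=\sigma^2(a)c+\partial^2(a)$. So $A_i=E_i[c]$ is again a skew polynomial ring, and we let $L_i\subseteq F$ be its field of left fractions. Clearing denominators shows that $t\notin L_0$. The rule in (i) holds on $A_0$, with $\sigma$ and $\partial$ applied to coefficients. It extends to $L_0$ because
\[
ta^{-1}=\sigma(a)^{-1}t-\sigma(a)^{-1}\partial(a)a^{-1}.
\]
This proves (i).

For (ii), let $z=x_{00}$ if $i=0$ and $z=y_{00}$ if $i=1$. We claim that the elements $zc^n$ with $n\geq0$ are left independent over $L_{i+1}$. After clearing denominators, a relation has the form $\sum_{n,j}a_{nj}c^jzc^n=0$ with $a_{nj}\in E_{i+1}$. By induction, $c^jz\equiv\partial^{2j}(z)$ modulo $A_{i+1}$. So $\sum_ja_{nj}\partial^{2j}(z)\in E_{i+1}$ for every $n$. The elements $\partial^{2j}(z)$ are distinct generators omitted from $E_{i+1}$. No generator lies in the subfield generated by the others, because adding $1$ to it defines an automorphism of $E_0$. Hence all $a_{nj}$ vanish.
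\end{proof}

By (i), each $K_i=L_i\oplus L_it$ is a subring of $F$. It has left dimension two over $L_i$, so it is a skew field. Also by (i), $M_i=L_i\oplus L_{i+1}t$ is a $K_{i+1}$-$L_i$-subbimodule of $F$ for $i=0,1$.

\begin{thm}\label{thm:exotic}
The connected semiprimary hereditary rings
\[
R=\begin{pmatrix}K_1&M_0\\0&L_0\end{pmatrix}\qquad\text{and}\qquad R'=\begin{pmatrix}K_2&M_1\\0&L_1\end{pmatrix}
\]
are derived equivalent, by a tilting module $T$ such that no shift of $\add T$ is obtained from $\add R$ by finitely many reflections.
\end{thm}

\begin{proof}
A right $R$-module is a triple $N=(U,V,\,U\otimes_{K_1}M_0\to V)$. The indecomposable projectives are $P_1=(0,L_0)$ and $P_2=(K_1,M_0)$. The elements $1,t\in M_0$ are right independent over $L_0$ and span $L_0\oplus L_2t$. So they define injections $P_1\to P_2$ and $P_1^2\to P_2$, whose cokernels are
\[
T_1=(K_1,\,M_0/L_0),\qquad T_2=(K_1,\,M_0/(L_0\oplus L_2t)).
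\]
The kernel of $T_1\to T_2$ is $P_1$, so $T=T_1\oplus T_2$ generates the perfect complexes.

The complex $\mathbf{R}\!\Hom(T_1,N)$ is the map $U\to V$ given by multiplication by $1$. The complex $\mathbf{R}\!\Hom(T_2,N)$ is the map $U\to V^2$ given by multiplication by $1$ and $t$. Identify the second components of $T_1$ and $T_2$ with $L_1$ and $L_1/L_2$ by taking the coefficient of $t$. For $N=T_1$ or $T_2$, multiplication by $1$ and by $t$ then sends $a+bt\in K_1$ to the class of $b$ and of $a$, respectively. All four resulting maps are surjective, so $\Ext^1(T,T)=0$. Their kernels are
\[
\End(T_1)=L_1,\quad\Hom(T_1,T_2)=M_1,\quad\Hom(T_2,T_1)=0,\quad\End(T_2)=K_2,
\]
and composition is multiplication in $K_1$. Thus $T$ is a tilting module with $\End(T)\cong R'$.

A connected slice with two indecomposables has at most one source and at most one sink, and reflections at sources and at sinks undo each other. If $\add R$ and a shift of $\add T$ were related by reflections, then one of them would therefore be obtained from the other by reflections at sources alone. The two slices are distinct, so one of them would have a source. This would mean that $M_i$ has finite left dimension over $K_{i+1}$ for $i=0$ or $1$, contradicting Lemma~\ref{lem:fields}(ii).
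\end{proof}

\begin{thebibliography}{RVdB02}

\bibitem[Alb61]{Albrecht} F.~Albrecht, \emph{On projective modules over semi-hereditary rings}, Proc. Amer. Math. Soc. 12 (1961).

\bibitem[APR79]{APR} M.~Auslander, M.~I. Platzeck, and I.~Reiten, \emph{Coxeter functors without diagrams}, Trans. Amer. Math. Soc. 250 (1979).

\bibitem[ARS95]{ARS} M.~Auslander, I.~Reiten, and S.~O. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BGP73]{BGP} I.~N. Bern\v{s}te\u{\i}n, I.~M. Gel$'$fand, and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Uspehi Mat. Nauk 28 (1973).

\bibitem[BLP13]{BLP} R.~Bautista, S.~Liu, and C.~Paquette, \emph{Representation theory of strongly locally finite quivers}, Proc. Lond. Math. Soc. 106 (2013).

\bibitem[BvR10]{BvR} C.~F. Berg and A.-C. van Roosmalen, \emph{The quiver of projectives in hereditary categories with Serre duality}, J. Pure Appl. Algebra 214 (2010).

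\bibitem[Cis08]{Cisinski} D.-C. Cisinski, \emph{Propri\'et\'es universelles et extensions de Kan d\'eriv\'ees}, Theory Appl. Categ. 20 (2008).

\bibitem[Coh61]{CohnQuad} P.~M. Cohn, \emph{Quadratic extensions of skew fields}, Proc. London Math. Soc. 11 (1961).

\bibitem[Coh06]{Cohn} P.~M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[Col19]{Coley} I.~Coley, \emph{Stabilization of derivators revisited}, J. Homotopy Relat. Struct. 14 (2019).

\bibitem[DJW21]{DJW} T.~Dyckerhoff, G.~Jasso, and T.~Walde, \emph{Generalised BGP reflection functors via the Grothendieck construction}, Int. Math. Res. Not. (2021).

\bibitem[G\v{S}16a]{GSA} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Abstract representation theory of Dynkin quivers of type $A$}, Adv. Math. 293 (2016), arXiv:1409.5003.

\bibitem[G\v{S}16b]{GStree} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting theory for trees via stable homotopy theory}, J. Pure Appl. Algebra 220 (2016).

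\bibitem[G\v{S}18a]{GS} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Abstract tilting theory for quivers and related categories}, Ann. K-Theory 3 (2018), arXiv:1512.06267.

\bibitem[G\v{S}18b]{GSbasic} M.~Groth and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Tilting theory via stable homotopy theory}, J. Reine Angew. Math. 743 (2018), arXiv:1401.6451.

\bibitem[Hap87]{Happel} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. 62 (1987).

\bibitem[Hel97]{Heller} A.~Heller, \emph{Stable homotopy theories and stabilization}, J. Pure Appl. Algebra 115 (1997).

\bibitem[Kel94]{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem[Kra00]{Krause} H.~Krause, \emph{Auslander--Reiten theory via Brown representability}, K-Theory 20 (2000).

\bibitem[Lad07]{Ladkani} S.~Ladkani, \emph{Universal derived equivalences of posets}, arXiv:0705.0946.

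\bibitem[Lew69]{Lewin} J.~Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969).

\bibitem[MY01]{MY} J.~Miyachi and A.~Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. 129 (2001).

\bibitem[Pre86]{Pretzel} O.~Pretzel, \emph{On reorienting graphs by pushing down maximal vertices}, Order 3 (1986).

\bibitem[Rin78]{Ringel} C.~M. Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978).

\bibitem[RVdB02]{RVdB} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002).

\bibitem[S\'an25]{Sanchez} \'A.~S\'anchez, \emph{Abstract representation theory via coherent Auslander--Reiten diagrams}, preprint, 2025.

\bibitem[Ste17]{Stevenson} D.~Stevenson, \emph{Covariant model structures and simplicial localization}, North-West. Eur. J. Math. 3 (2017).

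\bibitem[Tab08]{Tabuada} G.~Tabuada, \emph{Higher $K$-theory via universal invariants}, Duke Math. J. 145 (2008).

\end{thebibliography}

\end{document}
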